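\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\bD}{\overline{\mathcal D}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\bu}{\overline u}
\newcommand{\be}{\overline e}
\newcommand{\bv}{\overline v}
\newcommand{\bA}{\overline A}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{Global finite-time stabilization of one-dimensional cross-diffusion systems in a moving domain: nonlinear system}
\author{Claude}
\date{Autonomous unpublished manuscript}

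\begin{document}
\maketitle

\begin{abstract}
We consider nonlinear cross-diffusion systems with an entropic structure in a growing one-dimensional film, controlled by the fluxes at its surface. Cauvin-Vila, Ehrlacher and Hayat stabilized the linearized system when the mobility matrix is symmetric. We stabilize the nonlinear system globally and in finite time, with positive fluxes and without symmetry. One continuous feedback law brings the volume fractions and the thickness of every entropy solution exactly to their targets, whatever the initial data. A film of thickness $e_0$ at root-mean-square distance $\varepsilon$ from the target composition reaches it within a time $Ce_0^2/\log(2+1/\varepsilon)$. For the Physical Vapor Deposition model, all weak solutions are covered and this time is optimal up to the constant. If etching is allowed, global stabilization holds in any prescribed time. The proof couples a backstepping transformation with the entropy inequality, and chooses the damping as a function of the state.
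\end{abstract}

\section{Introduction}

In a mixture of several species, the flux of one species generally depends on the gradients of all the others. The resulting cross-diffusion systems have no maximum principle in general, and their analysis rests on an entropic structure \cite{jungel}. We are interested in the model of Physical Vapor Deposition (PVD) proposed by Bakhta and Ehrlacher \cite{BE}. A film made of $n+1$ species occupies the interval $(0,e(t))$, and species $i$ is deposited on its surface with a flux $\phi_i(t)\ge0$, $0\le i\le n$. Let $u=(u_1,\dots,u_n)^T$ and $u_0=1-\sum_{i\ge1}u_i$ be the volume fractions, and set $\varphi=(\phi_1,\dots,\phi_n)^T$. The model is
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
\partial_tu-\partial_x(A(u)\partial_xu)&=0, && t>0,\ 0<x<e(t),\\
(A(u)\partial_xu)(t,0)&=0, && t>0,\\
(A(u)\partial_xu)(t,e(t))+e'(t)u(t,e(t))&=\varphi(t), && t>0,\\
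e'(t)&=\textstyle\sum_{i=0}^n\phi_i(t), && t>0,
\end{aligned}
\right.
\end{equation}
with initial data $e(0)=e_0$ and $u(0,\cdot)=u^0$. Constant positive fluxes sustain a film of uniform composition $\bu$ and thickness $\be(t)=\be_0+\bv t$. The problem is to drive the system to this target by a feedback.

\medskip

With constant fluxes, an algebraic convergence of the rescaled profiles is proved in \cite{BE}. Cauvin-Vila, Ehrlacher and Hayat \cite[Theorems 2 and 3]{CEH} showed that the \emph{linearization} of \eqref{eq:system} at the target can be stabilized at any exponential rate, and in any finite time. They assume that the mobility matrix is symmetric, in order to diagonalize $A(\bu)$, and they impose no sign on the fluxes. They leave open the removal of the symmetry and the stabilization of the nonlinear system, for which they expect a local exponential result and regard global or finite-time results as difficult. For the nonlinear PVD model, the closest work we know is that of Colle, Loh\'eac and Takahashi \cite{CLT}, who construct open-loop controls in Gevrey classes by the flatness method. They obtain local controllability with $n+1$ nonnegative fluxes, and a large-time result with $n$ fluxes of arbitrary sign.

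\medskip

We prove that the \emph{nonlinear} system is \emph{globally} stabilizable in \emph{finite time}, by a continuous feedback with \emph{positive} fluxes (Theorem~\ref{thm:main}). The initial composition is only measurable and no symmetry is needed. Apart from the entropic structure, we only ask that $A$ be H\"older continuous at the point $\bu$. The time needed to reach the target composition has the optimal order, both in the initial thickness and in the size of the perturbation (Theorem~\ref{thm:lower}). In particular, nonnegative fluxes cannot give global stabilization in small time. This becomes possible when material may also be removed (Theorem~\ref{thm:etch}). Finally, the linearized system is stabilized by linear feedbacks as soon as it is parabolic (Theorem~\ref{thm:lin}).

\medskip

Our starting point is the backstepping method \cite{KS}. The kernel we use is a matrix version of the Bessel kernel of \cite{SK}; matrix series of this kind appear in \cite{BPO}. Coron and Nguyen \cite{CN} showed that a damping $\lambda$ costs a factor $\exp(C\sqrt\lambda)$, and deduced finite-time stabilization of heat equations by letting $\lambda$ blow up at a prescribed time. This is the strategy of \cite{CEH}. It has been extended to the viscous Burgers equation \cite{CX}, and estimates of the same type are now available by other methods \cite{Xiang,GHMXZ,XXZ}. Polyakov, Coron and Rosier \cite{PCR} switch the damping according to the state, which gives a discontinuous law; see also \cite{EPF}. We select the damping continuously through an implicit equation. In finite dimension, this idea goes back to Korobov \cite{Korobov} and is known as the implicit Lyapunov function method \cite{PEP}.

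Two difficulties have to be overcome here. First, the nonlinearity lies in the principal part, and weak solutions are not known to be unique or regular. We therefore transform the \emph{primitive} of $u-\bu$ and add a small multiple of the entropy to the Lyapunov functional. The nonlinear term is then absorbed under a smallness condition in $L^2$ only, and the feedback involves no trace of $u$. Second, the implicit equation requires a sharp bound on the derivative of the functional with respect to $\sqrt\lambda$. We obtain it by means of an exponential weight in space.

\medskip

Section~\ref{sec:prelim} contains the assumptions and the choice of control variables. The results are stated in Section~\ref{sec:results}, the feedback is constructed in Section~\ref{sec:back}, and the proofs are given in Section~\ref{sec:proofs}. The appendices deal with the existence of closed-loop solutions and with the entropy inequality.

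\section{Preliminaries}\label{sec:prelim}

This section fixes the structure of the system and rewrites it in a fixed domain.

\medskip\noindent\textbf{Notations:}
We write $L^p$ and $H^k$ for the spaces of $\R^n$-valued functions on $(0,1)$, $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_p$ for the $L^p$ norm. The Euclidean norm and the associated matrix norm are denoted by $|\cdot|$, and $a^\pm=\max(\pm a,0)$. We shall use the inequality
\begin{equation}\label{eq:agmon}
\|z\|_\infty^2\le\|z\|^2+2\|z\|\,\|z'\|,\qquad z\in H^1.
\end{equation}
Except in Appendix~\ref{app:exist}, constants $C,c>0$ do not depend on the initial data or on the solution.

\subsection{Entropic structure}

Let $\cD=\{u\in(0,1)^n:\sum_iu_i<1\}$.

\medskip\noindent\textbf{Assumptions:}
\begin{itemize}
\item[(H0)] $A:\bD\to\R^{n\times n}$ is continuous.
\item[(H1)] There is a convex function $h\in C^0(\bD)\cap C^2(\cD)$ such that $Dh:\cD\to\R^n$ is a bijection.
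\item[(H2)] There is $\alpha>0$ such that $\xi\cdot D^2h(u)A(u)\xi\ge\alpha|\xi|^2$ for all $u\in\cD$ and $\xi\in\R^n$.
\end{itemize}
These follow from the assumptions with the same labels in \cite{CEH}, where the lower bound in (H2) is $\alpha\sum_iu_i^{2m_i-2}\xi_i^2$ with $0<m_i\le1$. They imply that $D^2h(u)$ is positive definite and that $A(u)$ is invertible for $u\in\cD$.

We call \emph{regular entropy} a convex function which is $C^2$ in a neighborhood of $\bD$ and satisfies (H2). Its gradient is not required to be onto.

\begin{remark}\label{rem:pvd}
In the PVD model, one is given coefficients $K_{ij}=K_{ji}>0$, $0\le i\ne j\le n$. With $\xi_0=-\sum_{i\ge1}\xi_i$, the diffusion matrix is
\begin{equation}\label{eq:pvd}
(A(u)\xi)_i=\sum_{0\le j\le n,\ j\ne i}K_{ij}(u_j\xi_i-u_i\xi_j).
\end{equation}
It satisfies (H0)--(H2) with $h(u)=\sum_{i=0}^nu_i\log u_i$, see \cite{BE}. It also has a regular entropy, by Lemma~\ref{lem:regular} below.
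\end{remark}

\subsection{Control variables and rescaled system}

Fix a target state $(\bu,\be)$, with $\bu\in\cD$, $\be(t)=\be_0+\bv t$ and $\be_0,\bv>0$. Set $\bA=A(\bu)$, $P=D^2h(\bu)$ and $\cZ=\bD-\bu$. Our unknown is
\[
z(t,y)=u(t,e(t)y)-\bu,\qquad 0<y<1.
\]
At each time it belongs to $X=\{z\in L^2: z(y)\in\cZ\text{ a.e.}\}$, which we equip with the $L^2$ distance. The relative entropy is
\[
E(z)=\int_0^1\eta(z(y))\,dy,\qquad \eta(a)=h(\bu+a)-h(\bu)-Dh(\bu)\cdot a .
\]
It is continuous on $X$. By Taylor's formula at $0$, convexity and compactness, there are $c_1,c_2>0$ such that
\begin{equation}\label{eq:eta}
c_1|a|^2\le\eta(a)\le c_2|a|^2,\qquad a\in\cZ.
\end{equation}

As in \cite{CEH}, we replace the fluxes by the equivalent variables $\theta=\sum_{i=0}^n\phi_i$ and $\psi=\varphi-\theta\bu$. Testing \eqref{eq:system} with $\zeta(x/e(t))$ gives $e'=\theta$ and
\begin{equation}\label{eq:weak}
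\frac{d}{dt}\Big(e\int_0^1z\cdot\zeta\,dy\Big)+\int_0^1\Big(\frac1eA(\bu+z)\partial_yz+\theta yz\Big)\cdot\zeta'\,dy=\psi\cdot\zeta(1),\qquad\zeta\in H^1.
\end{equation}
We use controls of the form
\begin{equation}\label{eq:psi}
\psi(t)=\theta(t)^+q(t)-\theta(t)^-z(t,1),\qquad q(t)\in\cZ.
\end{equation}
When $\theta>0$, material of composition $\bu+q$ is deposited at speed $\theta$. All the $n+1$ fluxes are then nonnegative, and they are positive if $\bu+q\in\cD$. When $\theta<0$, the surface layer is removed as it is, which we call \emph{etching}. Etching is used only in Theorem~\ref{thm:etch}.

\section{Stabilization of the nonlinear system: main results}\label{sec:results}

We specify the notions of solution and of feedback in Section~\ref{sec:defs}, and state the theorems in Section~\ref{sec:thms}.

\subsection{Main definitions}\label{sec:defs}

\begin{definition}[Weak and entropy solutions]\label{def:sol}
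Let $e_0>0$ and $z^0\in X$. Let $\theta,\psi$ be locally bounded on a time interval $I$ starting at $0$, and assume that $e(t)=e_0+\int_0^t\theta$ is positive. A \emph{weak solution} is a function $z\in C^0(I;X)\cap L^2_{\rm loc}(I;H^1)$ with $z(0)=z^0$ which satisfies \eqref{eq:weak} in the sense of distributions in time. When $\psi$ has the form \eqref{eq:psi}, it is an \emph{entropy solution} if, for all $t_1\le t_2$ in $I$,
\begin{equation}\label{eq:entropy}
\Big[eE(z)\Big]_{t_1}^{t_2}+\alpha\int_{t_1}^{t_2}\frac{\|\partial_yz\|^2}{e}\,dt\le\int_{t_1}^{t_2}\theta^+\eta(q)\,dt.
\end{equation}
\end{definition}

\begin{definition}[Feedback laws and stability]
A \emph{continuous feedback law} is a continuous map $(t,e,z)\mapsto(\theta,q)$ from $[0,\infty)\times(0,\infty)\times X$ to $\R\times\cZ$, such that $\theta$ is bounded when $(t,e)$ stays in a compact set. In the \emph{closed-loop system}, $(\theta(t),q(t))$ is the value of this map at $(t,e(t),z(t))$ and $\psi$ is given by \eqref{eq:psi}. The target is \emph{stable} if
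\[
\sup_{t\ge0}\big(\|u(t)-\bu\|_{L^2(0,e(t))}+|e(t)-\be(t)|\big)\longrightarrow0\quad\text{as}\quad\|z^0\|+|e_0-\be_0|\to0,
\]
uniformly over the entropy solutions of the closed-loop system.
\end{definition}

The next two statements are proved in Appendices~\ref{app:exist} and~\ref{app:regular}.

\begin{proposition}\label{prop:exist}
Assume (H0)--(H2). For any continuous feedback law, any initial time and any data in $(0,\infty)\times X$, the closed-loop system has an entropy solution on some time interval. Every such solution can be continued as long as $(t,e(t))$ stays in a compact subset of $[0,\infty)\times(0,\infty)$.
\end{proposition}

\begin{lemma}\label{lem:regular}
If $\eta$, $E$ and $\alpha$ are defined from a regular entropy, then every weak solution with controls of the form \eqref{eq:psi} satisfies \eqref{eq:entropy}. The matrix \eqref{eq:pvd} has a regular entropy.
\end{lemma}

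We do not claim that closed-loop solutions are unique. The theorems below apply to all of them.

\subsection{Main results}\label{sec:thms}

\noindent\textbf{Assumptions:}
\begin{itemize}
\item[(A1)] (H0)--(H2) hold and $\bu\in\cD$.
\item[(A2)] There are $L>0$ and $\gamma\in(0,1]$ such that $|A(u)-\bA|\le L|u-\bu|^\gamma$ for all $u\in\bD$.
\end{itemize}
The PVD matrix is affine in $u$, so it satisfies (A2) at every $\bu$. The condition $\bu\in\cD$ is necessary in the next theorem, because nonnegative fluxes cannot remove a species from the film.

\begin{theorem}[Global finite-time stabilization with positive fluxes]\label{thm:main}
Assume (A1)--(A2). There are a constant $C$ and a continuous feedback law, for which all the fluxes $\phi_0,\dots,\phi_n$ are positive, with the following property. Let $e_0>0$, let $u^0:(0,e_0)\to\bD$ be measurable, and set
\[
\varepsilon=\Big(\frac1{e_0}\int_0^{e_0}|u^0-\bu|^2dx\Big)^{1/2},\qquad
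T_u=\frac{C\,e_0^2}{\log(2+1/\varepsilon)},\qquad d_*=|e_0-\be_0|+\bv\,T_u,
\]
with $T_u=0$ if $\varepsilon=0$. Then the closed-loop system has an entropy solution on $[0,\infty)$, and every such solution satisfies:
\begin{itemize}
\item[i)] (stability) for all $t\ge0$,
\[
\|u(t)-\bu\|^2_{L^2(0,e(t))}\le Ce_0\,\varepsilon,\qquad |e(t)-\be(t)|\le d_*;
\]
\item[ii)] (convergence)
\[
u(t,\cdot)=\bu\ \text{ for }t\ge T_u,\qquad e(t)=\be(t)\ \text{ for }t\ge T_u+\frac2{\bv}\big(d_*+2\sqrt{d_*}\big).
\]
\end{itemize}
If $A$ has a regular entropy, in particular for the PVD model, the law can be chosen so that i) and ii) hold for every weak solution.
\end{theorem}

The law is given by \eqref{eq:feedback}. Time enters it only through the thickness error $e-\be(t)$. The same law works from any initial time $t_0\ge0$, with the same constant $C$ and with $\be(t_0)$ in place of $\be_0$. Both times in ii) tend to $0$ as the data approach the target, so this single law also gives local stabilization in arbitrarily small time.

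No choice of nonnegative fluxes, in open or closed loop, improves the order of $T_u$.

\begin{theorem}[Optimality of the time]\label{thm:lower}
Assume that (H0) holds and that $A$ has a regular entropy. There is $c>0$ with the following property. Let $e_0>0$ and $u^*\in\bD\setminus\{\bu\}$. Let $u^0=u^*$ on $(0,e_0/4)$ and $u^0=\bu$ on $(e_0/4,e_0)$, so that $\varepsilon=|u^*-\bu|/2$. If a weak solution with $\theta\ge0$ satisfies $u(T,\cdot)=\bu$, then
\[
T\ge\frac{c\,e_0^2}{\log(2+1/\varepsilon)}.
\]
\end{theorem}

This obstruction disappears when the film is allowed to shrink.

\begin{theorem}[Global stabilization in small time with etching]\label{thm:etch}
Assume (A1)--(A2) and let $T>0$. There is a feedback, which coincides with a continuous feedback law on each of the time intervals $[0,T/3)$, $[T/3,2T/3)$ and $[2T/3,\infty)$, with the following properties. The target is stable. For all $e_0>0$ and $z^0\in X$, the closed-loop system has an entropy solution on $[0,\infty)$, and every such solution satisfies $u(t,\cdot)=\bu$ and $e(t)=\be(t)$ for $t\ge T$.
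\end{theorem}

Our last result concerns the linearized system of \cite{CEH}, namely
\begin{equation}\label{eq:lin}
\left\{
\begin{aligned}
&\partial_t\delta u=\bA\,\partial_{xx}^2\delta u\quad\text{in }(0,\be(t)),\qquad \bA\,\partial_x\delta u(t,0)=0,\\
&\bA\,\partial_x\delta u(t,\be(t))+\bv\,\delta u(t,\be(t))=\delta\psi(t),\qquad \delta e'(t)=\delta\theta(t).
\end{aligned}
\right.
\end{equation}
Its weak solutions are defined as in Definition~\ref{def:sol} for $z(t,y)=\delta u(t,\be(t)y)$, with $A\equiv\bA$, $e=\be$, $\theta=\bv$, $\psi=\delta\psi$, and with $L^2$ in place of $X$.

\begin{theorem}[Linearized system without symmetry]\label{thm:lin}
Let $\bA$ be any real matrix whose eigenvalues have positive real parts, and let $\mu,T>0$. For each of the two properties below, there is a time-dependent linear feedback, bounded on $L^2\times\R$ locally uniformly on the time interval considered, such that \eqref{eq:lin} has a unique weak solution for all initial data and this solution satisfies:
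\begin{itemize}
\item[a)] on $[0,\infty)$, $\|\delta u(t)\|_{L^2(0,\be(t))}\le C_\mu\exp(-\mu t)\|\delta u^0\|_{L^2(0,\be_0)}$ and $|\delta e(t)|\le\exp(-\mu t)|\delta e_0|$;
\item[b)] on $[0,T)$, $\|\delta u(t)\|_{L^2(0,\be(t))}\le C_T\|\delta u^0\|_{L^2(0,\be_0)}$ and $|\delta e(t)|\le|\delta e_0|$, and both left-hand sides tend to $0$ as $t\to T^-$.
\end{itemize}
\end{theorem}

The spectral condition follows from (H1)--(H2). It allows complex eigenvalues and Jordan blocks.

\section{Backstepping approach}\label{sec:back}

In this section we build the feedback of Theorem~\ref{thm:main}. We first eliminate the thickness from the equations. Given an entropy solution with $\theta>0$, set
\[
\tau=\int_0^t\frac{dt'}{e(t')^2},\qquad \vt=e\theta=\frac{d}{d\tau}\log e,\qquad p=e\psi=\vt q,\qquad F=(A(\bu+z)-\bA)\partial_yz.
\]
By \eqref{eq:weak}, \eqref{eq:entropy} and \eqref{eq:eta}, we have in the sense of distributions in $\tau$
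\begin{gather}
\frac{d}{d\tau}\int_0^1z\cdot\zeta+\vt\int_0^1z\cdot\zeta+\int_0^1(\bA\partial_yz+F+\vt yz)\cdot\zeta'=p\cdot\zeta(1),\qquad\zeta\in H^1,\label{eq:tau}\\
\frac{d}{d\tau}E(z)+\vt E(z)+\alpha\|\partial_yz\|^2\le\frac{c_2}{\vt}|p|^2.\label{eq:tauE}
\end{gather}
Moreover, (A2) and the inequalities of Cauchy--Schwarz and Jensen give
\begin{equation}\label{eq:F}
\|F\|_1\le L\|z\|^\gamma\|\partial_yz\|.
\end{equation}

The damping will be $s^2$, where $s\ge0$. We denote by $\Lambda$ any quantity of the form $\exp(C(1+s))$, where $C$ may change from line to line. The constant $C$ never depends on $s$, nor on the parameters $N$ and $K$ introduced below.

\subsection{Backstepping transformation}

Let $B=\bA^{-1}$. We define two bounded operators on $L^2$ by
\[
(JU)(y)=\int_0^y\xi\,U(\xi)\,d\xi,\qquad \cT_s=\exp\Big(\frac{s^2}2BJ\Big).
\]
The operator $\cT_s$ is invertible, commutes with $\bA$, and satisfies $\partial_s\cT_s=sBJ\cT_s$.

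\begin{lemma}\label{lem:T}
We have $(\cT_s^{\pm1}U)(y)=U(y)+\int_0^yk_s^\pm(y,\xi)U(\xi)\,d\xi$, where the kernels $k_s^\pm$ and their first derivatives in $y$ and $\xi$ are bounded by $\Lambda$ for $0\le\xi\le y\le1$. If $U\in H^2$ and $U(0)=0$, then
\begin{equation}\label{eq:comm}
(\cT_sU)''=\cT_sU''+s^2B\cT_sU,\qquad y(\cT_sU)'=\cT_s(yU')+s^2BJ\cT_sU.
\end{equation}
\end{lemma}

\begin{proof}
By induction, $J^j$ has the kernel $\xi(y^2-\xi^2)^{j-1}/(2^{j-1}(j-1)!)$. Hence
\[
k_s^\pm(y,\xi)=2\xi\sum_{j\ge1}\frac{(\pm s^2B/4)^j}{j!\,(j-1)!}(y^2-\xi^2)^{j-1}.
\]
With $r=s|B|^{1/2}/2$, this function and each of its two first derivatives are bounded by $4\sum_{j\ge1}r^{2j}/((j-1)!)^2\le4r^2\exp(2r)$.

The space $\{U\in H^2:U(0)=0\}$ is invariant under $J$. On this space, integration by parts gives $(JU)''=JU''+2U$ and $y(JU)'=J(yU')+2JU$. By induction,
\[
(J^jU)''=J^jU''+2jJ^{j-1}U,\qquad y(J^jU)'=J^j(yU')+2jJ^jU.
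\]
Summing the exponential series yields \eqref{eq:comm}.
\end{proof}

We apply the transformation to the primitive of the state. For $z\in L^2$, set
\[
U(y)=\int_0^yz(\xi)\,d\xi,\qquad G=\cT_sU,\qquad b=b_s(z)=G(1).
\]
Note that $G(0)=0$ and $b_0(z)=\int_0^1z$. We have $\|U\|_\infty\le\|z\|$ and $\|G\|_\infty\le\|\partial_yG\|$. The two Volterra formulas and their derivatives in $y$ therefore give, for $z\in H^1$,
\begin{equation}\label{eq:Gbounds}
\|G\|_\infty\le\Lambda\|z\|,\qquad|\partial_yG(1)|\le\Lambda\|z\|_\infty,\qquad\|z\|\le\Lambda\|\partial_yG\|.
\end{equation}
The first bound holds for all $z\in L^2$.

\subsection{Target problem}

For fixed $s$, the function $G$ solves a damped parabolic system, whose boundary value $b$ is driven by the control through an integrator.

\begin{lemma}\label{lem:target}
Along a solution of \eqref{eq:tau}, $G$ belongs locally in $\tau$ to $H^1_\tau(L^2)\cap L^2_\tau(H^2)$, $b$ is absolutely continuous, and
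\begin{align}
\partial_\tau G&=\bA\partial^2_{yy}G-s^2G+\vt\,(y\partial_yG-G-s^2BJG)+\cT_sF,\label{eq:G}\\
\partial_\tau b&=p+R,\qquad|R|\le\Lambda\big((1+\vt)\|z\|_\infty+\|F\|_1\big).\label{eq:b}
\end{align}
\end{lemma}

\begin{proof}
In \eqref{eq:tau}, take first $\zeta(y)=\int_y^1\chi$ with $\chi\in L^2$, and then a constant $\zeta$. We obtain
\begin{equation}\label{eq:U}
\partial_\tau U=\bA\partial_{yy}^2U+F+\vt(y\partial_yU-U)\ \text{ in }L^2,\qquad\frac{d}{d\tau}U(\tau,1)=p-\vt U(\tau,1).
\end{equation}
Since $\partial_\tau G=\cT_s\partial_\tau U$, equation \eqref{eq:G} follows from \eqref{eq:comm}. Next, $\partial_\tau b=p+R$ with
\[
R=-\vt U(\tau,1)+\int_0^1k_s^+(1,\xi)\big(\bA\partial_\xi z+F+\vt(\xi z-U)\big)d\xi .
\]
The bound on $R$ follows by integrating by parts the term containing $\partial_\xi z$.
\end{proof}

\subsection{Main auxiliary result}

Given parameters $\nu\in(0,1]$, $\vt_*\in(0,\bv\,\be_0/2]$ and $N\ge2$, let
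\[
\omega(y)=\exp(\nu s(2-y)),\qquad\kappa=\kappa_s=\exp(N(1+s)),\qquad\beta=\vt_*/c_2.
\]
Our Lyapunov functional is
\begin{equation}\label{eq:V}
V_s(z)=\int_0^1\omega^2\,G\cdot PG\,dy+|b|^2+\frac\beta{\kappa}E(z).
\end{equation}
Both $V_s(z)$ and $\partial_sV_s(z)$ are continuous in $(s,z)$. Along a solution with $\vt\ge\vt_*$, Lemma~\ref{lem:target} and \eqref{eq:tauE} give, for fixed $s$ and $a\le a'$,
\begin{equation}\label{eq:Vint}
V_s(z(a'))-V_s(z(a))\le\int_a^{a'}\Gamma(s,\tau)\,d\tau,
\end{equation}
where
\[
\Gamma(s,\tau)=2\int_0^1\omega^2PG\cdot\cT_s\partial_\tau U\,dy+2b\cdot(p+R)+\frac{|p|^2-\alpha\beta\|\partial_yz\|^2}{\kappa}.
\]
For almost every $\tau$, the function $\Gamma(\cdot,\tau)$ is defined and continuous on $[0,\infty)$. For bounded $s$, $|\Gamma|$ is dominated by a locally integrable function of $\tau$.

\begin{proposition}\label{prop:lyap}
One can fix $\nu,\vt_*,N$ and find $C_1,c_0>0$ such that the following holds.
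\begin{itemize}
\item[a)] For all $s\ge0$ and $z\in X$, $|\partial_sV_s(z)|\le C_1V_s(z)$ and
\[
\exp(-C_1(1+s))\|z\|^2\le V_s(z)\le\exp(C_1(1+s))\|z\|^2.
\]
\item[b)] For almost every $\tau$, the inequality $\Gamma(s,\tau)\le-c_0(1+s)^2V_s(z(\tau))$ holds for every $s\ge0$ such that, at time $\tau$,
\begin{equation}\label{eq:cond}
\vt_*\le\vt\le\vt_*(1+s),\qquad p=-\kappa_sb_s(z),\qquad\|F\|_1\le\kappa_s^{-1}\|\partial_yz\|.
\end{equation}
\end{itemize}
\end{proposition}

The proof is given in Section~\ref{sec:prooflyap}.

\subsection{Expression of the feedback}

Let $K\ge3C_1$ and $W_s(z)=\exp(K(1+s))V_s(z)$. By Proposition~\ref{prop:lyap}~a),
\begin{equation}\label{eq:W}
\tfrac K2W_s(z)\le\partial_sW_s(z)\le2KW_s(z).
\end{equation}
For $z\ne0$, the function $s\mapsto W_s(z)$ is thus strictly increasing and tends to infinity. We define
\begin{equation}\label{eq:sigma}
\sigma(z)=\min\{s\ge0:W_s(z)\ge1\}\quad\text{for }z\neq0,\qquad\sigma(0)=+\infty.
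\end{equation}
If $0<\sigma(z)<\infty$, then $W_{\sigma(z)}(z)=1$. Proposition~\ref{prop:lyap}~a) gives
\begin{align}
\|z\|&\ge\exp\big(-\tfrac{2K}3(1+\sigma(z))\big)&&\text{for all }z\in X,\label{eq:low}\\
\|z\|&\le\exp\big(-\tfrac K3(1+\sigma(z))\big)&&\text{if }\sigma(z)>0.\label{eq:up}
\end{align}
The map $\sigma:X\to[0,+\infty]$ is continuous. Away from $0$ this follows from the continuity and the strict monotonicity of $W$, and at $0$ it follows from \eqref{eq:low}.

Choose $\rho>0$ such that the closed ball of center $\bu$ and radius $\rho$ lies in $\cD$. Let $\Pi$ be the projection of $\R^n$ onto $\{|a|\le\rho\}$. By \eqref{eq:up} and \eqref{eq:Gbounds}, we can fix $K$ so large that, with $\sigma=\sigma(z)$,
\begin{equation}\label{eq:small}
L\|z\|^\gamma\le\kappa_\sigma^{-1}\quad\text{and}\quad\kappa_\sigma|b_\sigma(z)|\le\rho\,\vt_*\exp(-\sigma)\qquad\text{whenever }0<\sigma<\infty.
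\end{equation}
Let $g(d)=\frac{\bv}2\sgn(d)\min(1,\sqrt{|d|})$. The feedback law is
\begin{equation}\label{eq:feedback}
\theta=\max\Big\{\frac{\vt_*}e,\ \min\Big\{\bv-g(e-\be(t)),\ \frac{\vt_*\sqrt{1+\sigma}}e\Big\}\Big\},\qquad
q=\Pi\Big(-\frac{\kappa_\sigma b_\sigma(z)}{e\theta}\Big),
\end{equation}
with $q=0$ when $z=0$. It is a continuous feedback law, the continuity of $q$ at $z=0$ being a consequence of \eqref{eq:small}. Since $\theta>0$ and $\bu+q\in\cD$, all the fluxes are positive. At the target, they take their nominal values $\theta=\bv$ and $q=0$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:lyap}}\label{sec:prooflyap}

\textbf{Step 1 (dependence on $s$).} We have
\[
\omega(y)|JG(y)|\le\int_0^y\exp(-\nu s(y-\xi))\,\omega(\xi)|G(\xi)|\,d\xi,\qquad|JG(1)|\le\exp(-\nu s)\|\omega G\|.
\]
Using Young's convolution inequality for the first bound, we get
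\begin{equation}\label{eq:J}
s\|\omega JG\|\le\nu^{-1}\|\omega G\|,\qquad s|JG(1)|\le\nu^{-1}\|\omega G\|.
\end{equation}
Since $\partial_sG=sBJG$, both $\|\omega\partial_sG\|$ and $|\partial_sb|$ are at most $|B|\nu^{-1}\|\omega G\|$. Moreover $|\partial_s\omega|\le2\omega$ and $\partial_s\kappa=N\kappa$. Hence $|\partial_sV_s|\le C_1V_s$. The upper bound on $V_s$ follows from \eqref{eq:Gbounds} and \eqref{eq:eta}, and the lower bound from the last term of \eqref{eq:V}. This proves a) for any choice of the parameters, with $C_1$ depending on them.

\medskip\noindent
\textbf{Step 2 (choice of $\nu$ and $\vt_*$).} Assume \eqref{eq:cond} and set
\[
Y^2=\|\omega\partial_yG\|^2+(1+s)^2\|\omega G\|^2.
\]
There is $c_3>0$, depending only on $\alpha$ and $P$, such that
\[
\alpha\|\omega\partial_yG\|^2+s^2\int_0^1\omega^2G\cdot PG\ge c_3Y^2.
\]
This is clear for $s\ge1$. For $s\le1$, it follows from $1\le\omega\le\exp(2)$ and $\|G\|\le\|\partial_yG\|$.

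We multiply \eqref{eq:G} by $\omega^2PG$ and integrate. By (H2) at $\bu$ and \eqref{eq:Gbounds},
\begin{align*}
\int_0^1\omega^2PG\cdot\bA\partial_{yy}^2G
&=\omega(1)^2Pb\cdot\bA\partial_yG(1)-\int_0^1\omega^2\partial_yG\cdot P\bA\partial_yG+2\nu s\int_0^1\omega^2PG\cdot\bA\partial_yG\\
&\le\Lambda|b|\,\|z\|_\infty-\alpha\|\omega\partial_yG\|^2+C_2\nu Y^2.
\end{align*}
By \eqref{eq:J} and $0\le\vt\le\vt_*(1+s)$,
\[
\vt\int_0^1\omega^2PG\cdot(y\partial_yG-G-s^2BJG)\le C_2\frac{\vt_*}\nu Y^2.
\]
In both estimates, $C_2$ depends only on $\bA$ and $P$. Finally,
\[
\int_0^1\omega^2PG\cdot\cT_sF\le\Lambda\|G\|_\infty\|\cT_sF\|_1\le\Lambda\|z\|\,\|F\|_1.
\]
We fix $\nu$, and then $\vt_*$, so small that $C_2(\nu+\vt_*/\nu)\le c_3/2$. Then
\begin{equation}\label{eq:Q}
2\int_0^1\omega^2PG\cdot\partial_\tau G\le-c_3Y^2+\Lambda|b|\,\|z\|_\infty+\Lambda\|z\|\,\|F\|_1.
\end{equation}

\medskip\noindent
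\textbf{Step 3 (choice of $N$).} Since $p=-\kappa b$, we have $2b\cdot p+|p|^2/\kappa=-\kappa|b|^2$. We combine \eqref{eq:Q}, the bound on $R$ in \eqref{eq:b}, the bound $|b|\le\Lambda\|z\|$ and \eqref{eq:cond}, and find
\[
\Gamma\le-c_3Y^2-\kappa|b|^2-\frac{\alpha\beta}\kappa\|\partial_yz\|^2+\Lambda|b|\,\|z\|_\infty+\frac\Lambda\kappa\|z\|\,\|\partial_yz\|.
\]
By Young's inequality and \eqref{eq:agmon}, the sum of the last two terms is at most
\[
\frac\kappa2|b|^2+\frac\Lambda\kappa\big(\|z\|^2+\|z\|\,\|\partial_yz\|\big)
\le\frac\kappa2|b|^2+\frac{\alpha\beta}\kappa\|\partial_yz\|^2+\frac\Lambda\kappa\|z\|^2.
\]
Now $\|z\|\le\Lambda Y$ by \eqref{eq:Gbounds}. Using also \eqref{eq:eta}, we obtain
\[
\Gamma\le-\Big(c_3-\frac\Lambda\kappa\Big)Y^2-\frac\kappa2|b|^2,\qquad
(1+s)^2V_s\le\Big(|P|+\frac\Lambda\kappa\Big)Y^2+(1+s)^2|b|^2.
\]
As $\Lambda$ does not depend on $N$, we can fix $N\ge2$ such that $\Lambda/\kappa\le c_3/2$ for all $s\ge0$ in both inequalities. Since $\kappa\ge(1+s)^2$, assertion b) follows.\qed

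\subsection{Proof of Theorem~\ref{thm:main}}

Under \eqref{eq:feedback}, we have $0<\theta\le\max(\vt_*/e_0,3\bv/2)$. Proposition~\ref{prop:exist} therefore gives an entropy solution on $[0,\infty)$. Consider any such solution. In the variable $\tau$, it is defined on an interval $[0,\tau_\infty)$, which may be bounded. We write
\[
\sigma(\tau)=\sigma(z(\tau)),\qquad\ell(\tau)=\frac1{1+\sigma(\tau)}\in[0,1].
\]
The function $\ell$ is continuous, and it vanishes exactly when $z(\tau)=0$. By \eqref{eq:feedback},
\begin{equation}\label{eq:vt}
\vt_*\le\vt\le\vt_*\sqrt{1+\sigma}.
\end{equation}

\medskip\noindent
\textbf{Step 1 (the damping blows up).} Let $[a,a']$ be an interval on which $0<\sigma<\infty$. By \eqref{eq:small}, the projection in \eqref{eq:feedback} is inactive, so that $p=-\kappa_\sigma b_\sigma(z)$. Together with \eqref{eq:vt}, \eqref{eq:F} and \eqref{eq:small}, this shows that \eqref{eq:cond} holds with $s=\sigma(\tau)$.

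We do not know that $\sigma$ is absolutely continuous, so we argue with a partition $a=a_0<\dots<a_m=a'$. Write $\sigma_i=\sigma(a_i)$ and $z_i=z(a_i)$. Since $W_{\sigma_i}(z_i)=W_{\sigma_{i+1}}(z_{i+1})=1$, the mean value theorem and \eqref{eq:Vint} give a number $s_i$ between $\sigma_i$ and $\sigma_{i+1}$ such that
\[
(\partial_sW)_{s_i}(z_{i+1})\,(\sigma_{i+1}-\sigma_i)=W_{\sigma_i}(z_i)-W_{\sigma_i}(z_{i+1})\ge-\exp(K(1+\sigma_i))\int_{a_i}^{a_{i+1}}\Gamma(\sigma_i,\tau)\,d\tau.
\]
As the mesh tends to $0$, the step function with values $(\partial_sW)_{s_i}(z_{i+1})>0$ converges uniformly to $(\partial_sW)_{\sigma(\tau)}(z(\tau))$, which lies in $[K/2,2K]$ by \eqref{eq:W}. We divide by this factor, sum over $i$ and use dominated convergence. By Proposition~\ref{prop:lyap}~b),
\[
\sigma(a')-\sigma(a)\ge-\int_a^{a'}\frac{\exp(K(1+\sigma))\,\Gamma(\sigma,\tau)}{(\partial_sW)_\sigma(z)}\,d\tau\ge c_4\int_a^{a'}(1+\sigma)^2d\tau,\qquad c_4=\frac{c_0}{2K}.
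\]
The same holds on every subinterval. Hence $\ell$ is nonincreasing on $[a,a']$, with $\ell'\le-c_4$ almost everywhere, and
\begin{equation}\label{eq:ell}
\ell(a')\le\ell(a)-c_4(a'-a).
\end{equation}

It follows that $\ell$ is nonincreasing on all of $[0,\tau_\infty)$. Indeed, by continuity, any increase would imply an increase over an interval contained in $\{0<\ell<1\}$. There are thus $0\le\tau_1\le\tau_2\le\tau_\infty$ such that
\[
\ell=1\text{ on }(0,\tau_1),\qquad0<\ell<1\text{ on }(\tau_1,\tau_2),\qquad\ell=0\text{ on }(\tau_2,\tau_\infty).
\]
Some of these intervals may be empty.

\medskip\noindent
\textbf{Step 2 (large data).} On $(0,\tau_1)$, we have $\sigma=0$ and $\vt=\vt_*$. By \eqref{eq:U}, the mean value $b_0=\int_0^1z$ satisfies
\[
\partial_\tau b_0=p-\vt_*b_0,\qquad p=\vt_*\Pi(-\kappa_0b_0/\vt_*).
\]
Here $p\cdot b_0\le0$ and $|p|\le\kappa_0|b_0|$. As $X$ is bounded, we get $|b_0|+|p|\le C\exp(-\vt_*\tau)$. Then \eqref{eq:tauE} gives $E(z(\tau))\le C\exp(-\vt_*\tau)$. On the other hand, $\|z(\tau)\|\ge\exp(-2K/3)$ on $(0,\tau_1)$ by \eqref{eq:low}. In view of \eqref{eq:eta}, this forces $\tau_1\le C$.

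\medskip\noindent
\textbf{Step 3 (return to the physical time).} We have $\tau_1=0$ unless $\ell(0)=1$, and $\tau_2-\tau_1\le\ell(0)/c_4$ by \eqref{eq:ell}. Hence $\tau_2\le C\ell(0)$. Inequality \eqref{eq:ell} also gives $\ell(\tau)\ge c_4(\tau_2-\tau)$ on $(\tau_1,\tau_2)$. By \eqref{eq:vt}, for $\tau<\tau_2$,
\begin{equation}\label{eq:growth}
\log\frac e{e_0}\le\int_0^{\tau_2}\vt\,d\tau\le\vt_*\tau_1+\vt_*\int_{\tau_1}^{\tau_2}\frac{d\tau}{\sqrt{c_4(\tau_2-\tau)}}\le C.
\end{equation}
The physical time corresponding to $\tau_2$ is therefore
\[
t_2=\int_0^{\tau_2}e^2\,d\tau\le Ce_0^2\,\ell(0).
\]
It is finite, so $\tau_2<\tau_\infty$ and $z(t)=0$ for $t\ge t_2$. Since $\varepsilon=\|z^0\|$, \eqref{eq:low} gives $\log(2+1/\varepsilon)\le C(1+\sigma(0))$. Thus $t_2\le T_u$, provided that the constant in $T_u$ is large enough.

If $\sigma(0)>0$, the monotonicity of $\sigma$, \eqref{eq:up} and \eqref{eq:low} give
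\[
\|z(t)\|^2\le\exp\big(-\tfrac{2K}3(1+\sigma(0))\big)\le\varepsilon.
\]
If $\sigma(0)=0$, then $\varepsilon\ge\exp(-2K/3)$, and $\|z(t)\|^2\le C\varepsilon$ because $X$ is bounded. In both cases, \eqref{eq:growth} yields $\|u(t)-\bu\|^2_{L^2(0,e(t))}=e(t)\|z(t)\|^2\le Ce_0\varepsilon$.

\medskip\noindent
\textbf{Step 4 (thickness).} Let $d=e-\be$, so that $d'=\theta-\bv\ge-\bv$. When $d>0$, we have $\vt_*/e\le\bv/2\le\bv-g(d)$, and \eqref{eq:feedback} gives $d'\le-g(d)$. Hence $|d|'\le\bv$ almost everywhere, and $|d|\le d_*$ on $[0,T_u]$.

For $t\ge T_u$, we have $\sigma=\infty$, and \eqref{eq:feedback} also gives $d'\ge-g(d)$. Thus $|d|'\le-g(|d|)$ almost everywhere on $[T_u,\infty)$. So $|d|$ is nonincreasing there, and it vanishes after an additional time of at most
\[
\int_0^{d_*}\frac{dr}{g(r)}\le\frac2{\bv}\big(d_*+2\sqrt{d_*}\big).
\]
This proves i) and ii). The number $\be_0$ was used only through $\vt_*\le\bv\,\be_0/2$, so the argument applies from any later initial time with the same constants.

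\medskip

Finally, suppose that $A$ has a regular entropy. The bijectivity of $Dh$ is used only in Proposition~\ref{prop:exist}, so we may build the law \eqref{eq:feedback} from the regular entropy. Proposition~\ref{prop:exist}, applied with the original $h$, gives a global solution. By Lemma~\ref{lem:regular}, Steps 1--4 apply to every weak solution.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

We use an exponentially weighted estimate in the manner of Davies and Gaffney \cite{Davies}. Let $S=T/e_0^2$. Since $e\ge e_0$, the function $w(t,x)=u(e_0^2t,e_0x)-\bu$ is defined on $[0,S]\times(0,1)$. It belongs to $C^0([0,S];X)\cap L^2(0,S;H^1)$. Undoing the change of variables in \eqref{eq:weak}, we have
\begin{equation}\label{eq:w}
\frac d{dt}\int_0^1w\cdot\zeta+\int_0^1A(\bu+w)\partial_xw\cdot\zeta'=0\qquad\text{for all }\zeta\in H^1\text{ with }\zeta(1)=0.
\end{equation}

Let $\eta$ be defined from the regular entropy, so that $|D\eta|\le C\sqrt\eta$ on $\cZ$. For $r>0$, let
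\[
\chi(x)=\exp\big(r\operatorname{dist}(x,\R\setminus(\tfrac14,1))\big)-1,\qquad I(t)=\int_0^1\chi^2\eta(w)\,dx.
\]
Then $I(0)=0$ and $|\chi'|\le r(1+\chi)$. We test \eqref{eq:w} with $\chi^2D\eta(w)$, the chain rule being justified as in Appendix~\ref{app:regular}. By Young's inequality and the boundedness of $\eta$,
\[
I'+\frac\alpha2\int_0^1\chi^2|\partial_xw|^2\le C\int_0^1|\chi'|^2\eta(w)\le C_3r^2(1+I).
\]
We have $\chi\ge\exp(r/4)-1$ on $(\frac12,\frac34)$. With the choice $r=1/(4C_3S)$, Gronwall's lemma gives
\[
\frac\alpha2\int_0^S\int_{1/2}^{3/4}|\partial_xw|^2\le\frac{\exp(C_3r^2S)}{(\exp(r/4)-1)^2}=\frac1{4\sinh^2(r/8)}.
\]

We now test each component of \eqref{eq:w} with the function equal to $1$ on $[0,\frac12]$, to $0$ on $[\frac34,1]$, and affine in between. Since $w(S)=0$,
\[
\frac\varepsilon2=\Big|\int_0^1w(0,x)\,dx\Big|\le C\int_0^S\int_{1/2}^{3/4}|\partial_xw|\le\frac{C\sqrt S}{\sinh(1/(32C_3S))}.
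\]
If $S\le1$, this gives $\varepsilon\le C\exp(-c/S)$, and hence $1/S\le C\log(2+1/\varepsilon)$. The last inequality also holds when $S\ge1$.\qed

\subsection{Proof of Theorem~\ref{thm:etch}}

Let $T'=T/3$, $d=e-\be$ and $\cH=eE(z)$. With constants $M\ge2/T'$ and $M'>0$ to be chosen, we use
\[
\begin{array}{ll}
q=0,\quad\theta=\bv-M\big(\cH+(d^+)^2\big)&\text{on }[0,T'),\\[2pt]
\text{the law \eqref{eq:feedback}}&\text{on }[T',2T'),\\[2pt]
q=0,\quad\theta=\bv-M'\sgn(d)\sqrt{|d|}&\text{on }[2T',\infty).
\end{array}
\]

\emph{First stage.} The function $\cH$ is nonincreasing by \eqref{eq:entropy}, and $d'=-M(\cH+(d^+)^2)\le0$. When $e\le\be_0$, we have $e'\ge\bv-Me\max\eta$. So $e$ is bounded above and away from $0$, and solutions exist up to $T'$. From $d'\le-M(d^+)^2$ we get $d(t)\le1/(Mt)$, whatever the data. With $e_*=1+\be(T')$, it follows that $e(T')\le e_*$ and
\[
\frac{MT'}2\,\cH(T')\le d(T'/2)-d(T')\le e_*.
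\]
By \eqref{eq:eta}, $e(T')\|z(T')\|^2\le C_T/M$, where $C_T$ does not depend on $M$ or on the data. Thus either $e(T')\le M^{-1/3}$ or $\|z(T')\|^2\le C_TM^{-2/3}$. In both cases, the time $T_u$ associated with $(e(T'),z(T'))$ tends to $0$ as $M\to\infty$, uniformly in the data. We fix $M$ so that $T_u\le T'$.

\emph{Second stage.} We apply Theorem~\ref{thm:main} from the initial time $T'$. This is allowed because a solution on $[T',2T']$ extends to a global solution for the law \eqref{eq:feedback}. We obtain $z(2T')=0$ and $|d(2T')|\le e_*+\bv T'$.

\emph{Third stage.} By \eqref{eq:entropy}, $z$ remains zero. The thickness increases when $d<0$ and is at least $\be$ otherwise, so it stays away from $0$. The function $|d|$ is nonincreasing, and it vanishes by time $T$ if $M'=2\sqrt{e_*+\bv T'}/T'$.

\emph{Stability.} In the first stage, $\cH(t)\le\cH(0)$ and $|d(t)|\le|d(0)|+MT'(\cH(0)+d(0)^2)$. The second stage is controlled by Theorem~\ref{thm:main}~i). In the third stage, $z=0$ and $|d|$ is nonincreasing. Hence the target is stable.\qed

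\subsection{Proof of Theorem~\ref{thm:lin}}

For the thickness, take $\delta\theta=-\mu\,\delta e$ in a) and $\delta\theta=-\delta e/(T-t)$ in b).

By Lyapunov's theorem, there is a symmetric positive definite matrix $P$ such that $P\bA+\bA^TP=2\,\mathrm{Id}$. Set $\eta(a)=\frac12a\cdot Pa$ on $\R^n$ and $\alpha=1$. Weak solutions satisfy \eqref{eq:tau} with $F=0$, $\vt=\bv\,\be$ and $p=\be\,\delta\psi$. The computation of Appendix~\ref{app:regular}, with $q=\delta\psi/\bv$, shows that $E(z)$ is absolutely continuous and satisfies \eqref{eq:tauE}. Proposition~\ref{prop:lyap} holds with $L^2$ in place of $X$, with the same proof.

Let $s(t)\ge0$ be a nondecreasing $C^1$ function such that $\bv\,\be(t)\le\vt_*(1+s(t))$, and take
\[
\delta\psi(t)=-\frac{\kappa_{s(t)}}{\be(t)}\,b_{s(t)}(z(t)).
\]
This feedback is bounded on $L^2$, locally uniformly in time. Equip $L^2$ with the scalar product defined by $P$. On compact time intervals, the bilinear form of the closed-loop system is then bounded on $H^1$ and coercive up to a multiple of the squared $L^2$ norm. Lions' theorem \cite[Theorem 10.9]{Brezis} gives a unique weak solution.

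By Proposition~\ref{prop:lyap},
\[
\frac d{dt}V_{s(t)}(z(t))\le\Big(C_1s'-c_0\frac{(1+s)^2}{\be^2}\Big)V_{s(t)}(z(t)),
\]
and therefore
\[
\|z(t)\|^2\le\exp\Big(2C_1(1+s(t))-c_0\int_0^t\frac{(1+s)^2}{\be^2}\,dt'\Big)\|z^0\|^2.
\]
For a), take $1+s(t)=M\be(t)$. The exponent equals $2C_1M\be_0-(c_0M^2-2C_1M\bv)t$. For b), take $1+s(t)=M/(T-t)$. The exponent is at most
\[
\frac{2C_1M}T-\Big(\frac{c_0M^2}{\be(T)^2}-2C_1M\Big)\Big(\frac1{T-t}-\frac1T\Big).
\]
For $M$ large, both choices of $s$ are admissible. The conclusions follow, since $\|\delta u(t)\|^2_{L^2(0,\be(t))}=\be(t)\|z(t)\|^2$.\qed

\section*{Conclusion and perspectives}

Positive fluxes suffice to bring any film exactly to a uniform target in finite time, by a continuous feedback acting on the nonlinear system. For the PVD model, the worst-case time needed to reach the target composition is of order $e_0^2/\log(2+1/\varepsilon)$. The following questions are not settled here.
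\begin{itemize}
\item We do not know whether exact convergence in finite time is possible when $A$ is merely continuous at $\bu$. Assumption (A2) is what makes $F$ small compared with the gain in \eqref{eq:cond}.
\item Uniqueness of the nonlinear closed-loop solutions is not proved.
\item The law \eqref{eq:feedback} uses the whole composition profile. The observer problem raised in \cite{CEH} is not addressed.
\end{itemize}

\appendix

\section{Existence of closed-loop solutions}\label{app:exist}

We prove Proposition~\ref{prop:exist} by the boundedness-by-entropy method of \cite{jungel,BE}, treating the feedback explicitly in time. We may take $0$ as the initial time. Let $\theta_{\max}>0$ bound $|\theta|$ on $[0,1]\times[e_0/2,2e_0]\times X$. We construct a solution on $[0,T]$, where $T=\min(1,e_0/(2\theta_{\max}))$. This time is bounded below when the initial time and thickness stay in a compact set. Since entropy solutions can be concatenated, the continuation statement follows.

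By (H1)--(H2), $Z=(D\eta)^{-1}$ is a $C^1$ map from $\R^n$ to $\cD-\bu$. The function $\eta^*(w)=Z(w)\cdot w-\eta(Z(w))$ satisfies
\begin{equation}\label{eq:fenchel}
D\eta^*=Z,\qquad\eta^*(w)\le Z(w)\cdot w,\qquad a\cdot w\le\eta(a)+\eta^*(w)\quad\text{for }a\in\cZ.
\end{equation}

\medskip\noindent
\textbf{Step 1 (discrete problem).} Let $m\ge1$ and $\Delta=T/m$. Let $\mathcal P_m$ be the space of $\R^n$-valued polynomials of degree at most $m$. We start from $e_0$ and $z_0=z^0$. For $1\le k\le m$, let $(\theta_k,q_k)$ be the value of the feedback at $((k-1)\Delta,e_{k-1},z_{k-1})$, and set $e_k=e_{k-1}+\Delta\theta_k\in[e_0/2,2e_0]$. For $w,\zeta\in\mathcal P_m$ and $z=Z(w)$, define
\begin{align*}
\mathcal A_k(w;\zeta)={}&\int_0^1\Big(\frac{e_kz-e_{k-1}z_{k-1}}\Delta+\Delta\,w\Big)\cdot\zeta+\int_0^1\Big(\frac1{e_k}A(\bu+z)z'+\theta_kyz\Big)\cdot\zeta'\\
&-\big(\theta_k^+q_k-\theta_k^-z(1)\big)\cdot\zeta(1).
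\end{align*}
From \eqref{eq:fenchel} we get
\begin{align*}
\int_0^1\frac{e_kz-e_{k-1}z_{k-1}}\Delta\cdot w&\ge\frac{e_kE(z)-e_{k-1}E(z_{k-1})}\Delta+\theta_k\int_0^1\eta^*(w),\\
\theta_k\int_0^1yz\cdot w'&=\theta_k\eta^*(w(1))-\theta_k\int_0^1\eta^*(w),\\
\big(\theta_k^+q_k-\theta_k^-z(1)\big)\cdot w(1)&\le\theta_k^+\eta(q_k)+\theta_k\eta^*(w(1)).
\end{align*}
The terms containing $\eta^*$ cancel in $\mathcal A_k(w;w)$. Since $w'=D^2\eta(z)z'$, (H2) gives
\begin{equation}\label{eq:discrete}
\mathcal A_k(w;w)\ge\frac{e_kE(z)-e_{k-1}E(z_{k-1})}\Delta+\frac\alpha{e_k}\|z'\|^2+\Delta\|w\|^2-\theta_k^+\eta(q_k).
\end{equation}
The right-hand side is positive for large $\|w\|$. By Brouwer's theorem, there is $w_k\in\mathcal P_m$ with $\mathcal A_k(w_k;\cdot)=0$. We set $z_k=Z(w_k)\in X$.

\medskip\noindent
\textbf{Step 2 (compactness).} Let $e^m,z^m,w^m$ be equal to $e_k,z_k,w_k$ on $((k-1)\Delta,k\Delta]$, and let $(e^m,z^m)=(e_0,z^0)$ for $t\le0$. Summing \eqref{eq:discrete} shows that $z^m$ is bounded in $L^2(0,T;H^1)$ and that $\Delta^{1/2}w^m$ is bounded in $L^2(0,T;L^2)$.

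By the scheme, for each fixed polynomial $\zeta$, the piecewise affine interpolants of $e_k\int_0^1z_k\cdot\zeta$ are bounded in $H^1(0,T)$. So are those of $e_k$. Ascoli's theorem and a diagonal argument give a subsequence along which $e^m\to e$ uniformly and $z^m(t)\rightharpoonup z(t)$ in $L^2$ for every $t$. The limit $z$ is weakly continuous, takes values in the closed convex set $X$, and satisfies $z(0)=z^0$. Also $z^m\rightharpoonup z$ in $L^2(0,T;H^1)$.

Let $\pi_j$ be the orthogonal projection of $L^2$ onto $\mathcal P_j$. Since $H^1$ embeds compactly in $L^2$, there are numbers $\epsilon_j\to0$ such that $\|v\|\le\|\pi_jv\|+\epsilon_j\|v\|_{H^1}$. Hence $z^m\to z$ in $L^2(0,T;L^2)$, and then in $L^2(0,T;C^0([0,1]))$ by \eqref{eq:agmon}. By continuity of translations, $z^m(\cdot-\Delta)\to z$ in $L^2(0,T;L^2)$ as well. After a further extraction, these convergences hold for almost every $t$.

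\medskip\noindent
\textbf{Step 3 (limit).} Since the feedback is continuous, the discrete controls converge boundedly and almost everywhere to its value at $(t,e(t),z(t))$. Likewise, $A(\bu+z^m)\to A(\bu+z)$ boundedly and almost everywhere. The term $\Delta\,w^m$ tends to $0$ in $L^2(0,T;L^2)$. We obtain $e'=\theta$ and \eqref{eq:weak}--\eqref{eq:psi}, first for polynomial $\zeta$ and then for all $\zeta\in H^1$ by density. In particular $\partial_t(ez)\in L^2(0,T;(H^1)')$, so that $z\in C^0([0,T];L^2)$.

Finally, summing \eqref{eq:discrete} and using weak lower semicontinuity gives \eqref{eq:entropy} for almost all $t_1\le t_2$. By continuity, it holds for all $t_1\le t_2$.\qed

\section{Regular entropies}\label{app:regular}

We prove Lemma~\ref{lem:regular}.

\medskip

\emph{Entropy inequality.} Let $z$ be a weak solution with controls \eqref{eq:psi}. By \eqref{eq:weak}, $\partial_tz$ is locally in $L^2_t((H^1)')$, and an integration by parts gives
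\[
e\langle\partial_tz,\zeta\rangle=-\frac1e\int_0^1A(\bu+z)\partial_yz\cdot\zeta'+\theta\int_0^1y\partial_yz\cdot\zeta+\theta^+(q-z(t,1))\cdot\zeta(1).
\]
Since $\eta$ is $C^2$ on $\cZ$, the function $D\eta(z)$ is locally in $L^2_t(H^1)$, and $\frac d{dt}E(z)=\langle\partial_tz,D\eta(z)\rangle$. This chain rule is obtained by mollifying $z$ in time, which preserves the convex constraint $z\in\cZ$. We take $\zeta=D\eta(z)$ and use (H2) and the convexity of $\eta$:
\[
\frac d{dt}\big(eE(z)\big)+\frac\alpha e\|\partial_yz\|^2\le\theta\,\eta(z(t,1))+\theta^+\big(\eta(q)-\eta(z(t,1))\big)\le\theta^+\eta(q).
\]
This is \eqref{eq:entropy}.

\medskip

\emph{The PVD matrix.} Entropies that are smooth up to the boundary are used by Braukhoff, Raithel and Zamponi \cite{BRZ}, who obtain them by gluing. Here a contraction of the simplex is enough. Let $h(u)=\sum_{i=0}^nu_i\log u_i$, $K_{\min}=\min K_{ij}$, and
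\[
|\xi|_u^2=\xi\cdot D^2h(u)\xi=\sum_{i=0}^n\frac{\xi_i^2}{u_i},\qquad u\in\cD.
\]
Since $\sum_{i=0}^nu_i=1$ and $\sum_{i=0}^n\xi_i=0$, formula \eqref{eq:pvd} gives
\[
\xi\cdot D^2h(u)A(u)\xi=\sum_{0\le i<j\le n}K_{ij}u_iu_j\Big(\frac{\xi_i}{u_i}-\frac{\xi_j}{u_j}\Big)^2\ge K_{\min}|\xi|_u^2.
\]
For $0<r<1$, let $u^r=(1-r)u+r\bu$ and $h_r(u)=(1-r)^{-2}h(u^r)$. The function $h_r$ is smooth and convex near $\bD$, and $D^2h_r(u)=D^2h(u^r)$. For $u\in\bD$, we have $|\xi|\le|\xi|_{u^r}\le Cr^{-1/2}|\xi|$ and $|A(u)-A(u^r)|\le Cr$. By the Cauchy--Schwarz inequality,
\[
\xi\cdot D^2h_r(u)A(u)\xi\ge K_{\min}|\xi|_{u^r}^2-|\xi|_{u^r}\,\big|(A(u)-A(u^r))\xi\big|_{u^r}\ge\big(K_{\min}-C\sqrt r\big)|\xi|_{u^r}^2.
\]
For small $r$, the function $h_r$ is therefore a regular entropy.\qed

\end{document}
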